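\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Conductivity problems with capacitive interfaces]{Uniform derivative estimates for conductivity problems with imperfect capacitive interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resistive membrane prevents the blow-up of the electric field between two nearly touching inclusions when its bonding parameter $\gamma$ is small, but it may fail to do so when $\gamma$ is large. The membrane of a cell is also a capacitor. We prove that in the resulting time-dependent problem there is no blow-up at any finite time, for any $\gamma\in(0,\infty]$: all derivatives of the potential are bounded independently of the distances between the inclusions. The dimension, the number of inclusions and their smooth shapes are arbitrary, and no convexity or symmetry is assumed. The bound grows like $\exp((C_0K-1/\gamma)_+t)$, where $K$ is the relative curvature at the near contacts. Exponential growth does occur, because the field at a contact obeys an explicit ordinary differential equation. We also treat nonlinear membranes, and the static and time-harmonic problems with admittance of modulus at least $C_0K$. The upper bounds follow from a G{\aa}rding inequality in Sobolev spaces of every order whose constants do not depend on the gaps.
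\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The electric field in a composite can be very large in the narrow region between two inclusions. For perfect bonding this is well understood. If the conductivities are finite and positive, the field is bounded independently of the distance $\varepsilon$ between the inclusions, by the theorems of Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. For smooth interfaces the same holds for its derivatives in each phase; see Dong and Xu \cite{DX} and Kim \cite{Kim}. For perfect conductors and for insulators the field blows up as $\varepsilon\to0$, at rates determined in \cite{AKL,BLY,DLY}. We refer to the surveys \cite{Kang,DY}.

A thin resistive coating is modeled by an interface of low-conductivity type. The normal current is continuous across it, and the potential jumps by $\gamma$ times this current. Fukushima, Ji, Kang, and Li \cite{FJKL} found that such an interface removes the blow-up between two perfectly conducting disks in a field along the line of centers. With the membranes of living cells in mind, they conjectured that the field is always bounded when $\gamma>0$. Dong, Yang, and Zhu \cite{DYZ} proved this for two relatively strictly convex perfect conductors and small $\gamma$. They also disproved it in general: for two equal balls the field blows up as soon as $\gamma$ exceeds the radius. Dong, Li, and Zhao \cite{DLZ} then obtained the optimal dependence of the bound on small $\gamma$ and $\varepsilon$. Recently Dong, Yang, and Zhu \cite{DYZ2} established the dichotomy for two inclusions of finite conductivity and, under symmetry assumptions, found a logarithmic blow-up at the critical parameter.

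These results leave the motivating question in an awkward state. For a biological cell, $\gamma$ exceeds the radius by several orders of magnitude, so cells lie far inside the range where the static problem blows up. However, the static problem ignores the capacitance of the membrane. With the capacitance included, one obtains the standard cell-by-cell model of electrophysiology and electroporation \cite{HH,AABG,MM,KLPW}. We are not aware of any gradient estimate for this model that is uniform in the distances between the cells. We prove here that, in this model, the conjectured boundedness holds on every bounded time interval, for all $\gamma$, for all smooth shapes, and for derivatives of all orders. We also show how the static blow-up develops in time.

We now describe the model. Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded smooth domain, and let $D_1,\dots,D_N$ be smooth subdomains with pairwise disjoint closures, which we call cells. Put
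$$D=\bigcup_jD_j,\qquad \Gamma=\partial D,\qquad \widetilde\Omega=\Omega\setminus\overline D.$$
The conductivity $\sigma$ equals $k_j$ in $D_j$ and $1$ in $\widetilde\Omega$. As in \cite{DLZ}, $\nu$ is the unit normal pointing into $D$, and $u|_+$, $u|_-$ are the limits from outside and inside $D$. At each time, the membrane voltage $v$ and the applied voltage $\varphi$ determine the potential $u$ and the current $J$ through
\begin{equation}\label{ell}
\left\{\begin{aligned}
\Delta u&=0&&\text{in }\Omega\setminus\Gamma,\\
u|_+-u|_-&=v&&\text{on }\Gamma,\\
\partial_\nu u|_+=k_j\,\partial_\nu u|_-&=:J&&\text{on }\partial D_j,\\
u&=\varphi&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
If $k_j=\infty$, the third line means that $u$ is constant in $D_j$, $J=\partial_\nu u|_+$, and $\int_{\partial D_j}J=0$. We choose the unit of time so that the capacitance per unit area is $1$. A passive membrane then obeys
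\begin{equation}\label{lin}
\partial_tv+\gamma^{-1}v+J=0\quad\text{on }\Gamma,\qquad 0<\gamma\le\infty.
\end{equation}
The stationary solutions are those studied in \cite{FJKL,DYZ,DLZ,DYZ2}. An active membrane obeys
\begin{equation}\label{nonlin}
\partial_tv+I(v,w)+J=0,\qquad \partial_tw=S(v,w)\quad\text{on }\Gamma,
\end{equation}
where $I$ and $S$ are smooth and $w$ is a vector of gating variables.

All data are assumed to be smooth. For a fixed configuration, $J$ is the sum of a smoothing operator applied to $\varphi$ and of $\Lambda v$, where $\Lambda$ is a nonnegative self-adjoint elliptic pseudodifferential operator of order one on $\Gamma$. Hence, by standard semigroup theory, \eqref{ell}--\eqref{lin} has a unique global solution, smooth up to $\Gamma$ from each side. Likewise \eqref{ell}, \eqref{nonlin} has a unique local smooth solution, which continues as long as $(v,w)$ stays bounded in $H^m(\Gamma)$ for some $m>(n-1)/2$. The issue is how the estimates depend on the gaps.

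\subsection{Main results}

Let $d_j$ be the signed distance to $\partial D_j$, negative in $D_j$. We make two assumptions.
\begin{enumerate}
\item[(A1)] Each $D_j$ has distance at least $r_0$ from $\partial\Omega$ and satisfies the interior and exterior ball conditions with radius $r_0$. Moreover, $|D^id_j|\le M_i$ on $\{|d_j|<r_0/2\}$ for $i\ge2$.
\item[(A2)] There are $K>0$ and $\delta_0\in(0,r_0/2)$ such that $|D^2(d_i+d_j)(x)|\le K$ whenever $i\ne j$, $x\notin D$, and $d_i(x)+d_j(x)\le\delta_0$.
\end{enumerate}
Assumption (A1) concerns each cell separately. Assumption (A2) is no restriction, since it always holds with $K=2M_2$. It only gives a name to a bound for the relative curvature of two membranes where they are close.

Fix $k_0\in(0,1]$ and integers $\ell\ge0$ and $m>\ell+\frac{n+3}2$. Write
$$\|\nabla u\|_{C^\ell}=\sum_{i=0}^{\ell}\sup_{\Omega\setminus\Gamma}|D^{i+1}u|.$$
Throughout, $C_0$ denotes constants depending only on $n$, $m$, $\Omega$, $r_0$, and finitely many $M_i$. Constants denoted by $C$ may depend also on $K$, $\delta_0$, and $k_0$. \emph{No constant depends on the distances between the cells.}

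\begin{theorem}\label{main}
Let $u$ solve \eqref{ell}--\eqref{lin}, with $\gamma\in(0,\infty]$.

(i) If $k_0\le k_j\le1/k_0$ for all $j$, then for all $t\ge0$,
$$\|\nabla u(t)\|_{C^\ell}\le Ce^{(C_0K-1/\gamma)_+t}\Big(\|v(0)\|_{H^m(\Gamma)}+\sup_{0\le\tau\le t}\|\varphi(\tau)\|_{C^{\ell+2}(\partial\Omega)}\Big),$$
and $C$ is independent of $\gamma$.

(ii) If $k_0\le k_j\le\infty$ for all $j$, and $v$ and $\varphi$ vanish for $t\le0$, then for all $t\ge0$,
$$\|\nabla u(t)\|_{C^\ell}\le Ce^{(C_0K-1/\gamma)_+t}\|\varphi\|_{C^{m+1}(\partial\Omega\times[0,t])},$$
where $C$ depends also on a lower bound for $\gamma$.
\end{theorem}

In particular, a field of size $\varepsilon^{-a}$ cannot form before a time of order $|\log\varepsilon|$. Part (ii) includes perfect conductors. There the voltage must be switched on gradually, because a voltage applied suddenly to uncharged membranes produces at $t=0$ the singular solution of the perfect conductivity problem.

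The next result concerns active membranes.

\begin{theorem}\label{active}
Let $k_0\le k_j\le1/k_0$, let $u$ solve \eqref{ell}, \eqref{nonlin}, and suppose that
$$\|(v,w)(0)\|_{H^m(\Gamma)}+\sup_{t\ge0}\|\varphi(t)\|_{C^{\ell+2}(\partial\Omega)}\le A.$$
The constants below depend also on $I$, $S$, and $A$, but not on the distances between the cells.

(i) If $|v|+|w|\le M$ on $\Gamma\times[0,T)$, then $\|\nabla u(t)\|_{C^\ell}\le C_Me^{C_Mt}$ for $0\le t<T$.

(ii) The hypothesis of (i) holds for some $T>0$ and some $M$.

(iii) Let $n\le3$ and $I=I_1(v)+I_2(v,w)$. Assume that $I_1'$ is bounded below, that $|I_1''(v)|/(1+v^2)$ is bounded, and that the first and second derivatives of $I_2$ and $S$ are bounded. Then the solution is global, and the hypothesis of (i) holds for every $T<\infty$ with some $M=M(T)$.
\end{theorem}

Part (iii) covers the FitzHugh--Nagumo system. For Hodgkin--Huxley kinetics we obtain only (i) and (ii).

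A time-harmonic solution of \eqref{lin} with frequency $\omega$ satisfies $J+Yv=0$, with admittance $Y=1/\gamma+i\omega$. The static problem is the case $\omega=0$.

\begin{theorem}\label{static}
Let $k_0\le k_j\le\infty$, and let $u$ solve \eqref{ell} with $J+Yv=0$ on $\Gamma$. If $\operatorname{Re}Y\ge0$ and $|Y|\ge C_0K$, then
$$\|\nabla u\|_{C^\ell}\le C(1+|Y|)^{m/2}\|\varphi\|_{C^{\ell+2}(\partial\Omega)}.$$
If $k_j\le1/k_0$ for all $j$, the factor $(1+|Y|)^{m/2}$ can be omitted.
\end{theorem}

Thus fields of high frequency do not concentrate, however resistive the membranes are. If the relative curvature tends to zero with the distance, as for a gap of the form $\varepsilon+|x'|^4$, then $K$ can be taken arbitrarily small. In that case the static conjecture of \cite{FJKL} holds for every $\gamma\in(0,\infty)$, and the bounds of Theorem \ref{main} are uniform in time. We do not determine the best $C_0$. For perfect conductors our power of $|Y|$ is larger than the optimal one found in \cite{DLZ} for two relatively strictly convex inclusions, and we use more derivatives of the boundaries.

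The exponential factor in Theorem \ref{main} cannot be removed. Consider a near contact of width $\varepsilon$, and let $Q$ be the Hessian of the gap there. Let $\xi(t)$ be the tangential gradient in the gap, and let $\eta(t)$ be the mean of the tangential gradients in the two cells. We show in Proposition \ref{contact} that, on bounded time intervals,
\begin{equation}\label{law}
(\partial_t+\gamma^{-1})(\xi-\eta)=\tfrac12Q\,\xi+O(\varepsilon).
\end{equation}
This holds for arbitrary shapes. For two balls it gives the following lower bounds.

\begin{theorem}\label{lower}
Let $\Omega=B_5(0)$, and let $D_1,D_2$ be the unit balls centered at $(0',\pm(1+\varepsilon/2))$, where $0<\varepsilon<\varepsilon_0$ and $\varepsilon_0=\varepsilon_0(n)$ is small. Let $u$ solve \eqref{ell}--\eqref{lin}, and put $\lambda_*=1-1/\gamma$.

(i) Let $k_1=k_2=\infty$ and $1<\gamma\le\infty$. Let $\psi\in C^\infty(\bR)$ equal $e^{\lambda_*t}$ for $t\le0$ and vanish for $t\ge1$. If $\varphi=\psi(t)x_1$ and $v(0)=x_1$, then
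$$|\partial_1u(0,t)-e^{\lambda_*t}|\le C\varepsilon e^{\beta t}\quad\text{for all }t\ge0,$$
where $C$ and $\beta>\lambda_*$ are independent of $\varepsilon$ and $t$.

(ii) Let $k_1=k_2=k\in(0,\infty)$, $\varphi=x_1$, and $v(0)=0$. Put $\cN(t)=\sup_{\varepsilon}\|\nabla u(t)\|_{L^\infty(\Omega\setminus\Gamma)}$. Then
$$\limsup_{t\to\infty}e^{-\lambda_*t}\cN(t)>0\ \text{ if }\gamma>1,\qquad \limsup_{t\to\infty}t^{-1}\cN(t)>0\ \text{ if }\gamma=1.$$
\end{theorem}

In (i), the field in the gap keeps growing after the applied voltage has been switched off, and it reaches a negative power of $\varepsilon$ at time $\beta^{-1}|\log\varepsilon|$. So $|\log\varepsilon|$ is the true time scale of field concentration. The rate $\lambda_*$ changes sign at the static threshold of \cite{DYZ}. The linear growth at $\gamma=1$ should be compared with the logarithmic blow-up in \cite{DYZ2}.

We explain the idea of the proof. Averaging across a gap of width $h(x')$, as in \cite{DLY,DYZ,DLZ}, leads formally to the degenerate operator $2(\partial_t+\gamma^{-1})-\dv(h\nabla\,\cdot\,)$. Since $h$ is smooth and nonnegative, $|\nabla h|^2\le Ch$; this inequality goes back to Glaeser \cite{Gl}. Ole\u{\i}nik \cite{OR} and Kohn and Nirenberg \cite{KN} showed that such an inequality lets one propagate Sobolev regularity for degenerate equations, whatever the zero set of $h$ is. We carry out an argument of their type for the full transmission problem, without passing to the averaged equation. We differentiate along vector fields tangent to both membranes, a device used for perfect bonding in \cite{DX}. The commutators involve the field in the gap without the weight $h$, which the energy does not control. We recover it from the data on the membrane by integrating the Laplace equation across the gap.

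Section \ref{s2} contains the estimates in the narrow region. In Section \ref{s3} we prove the G{\aa}rding inequality, and in Section \ref{s4} we deduce Theorems \ref{main}--\ref{static}. Section \ref{s5} proves \eqref{law} and Theorem \ref{lower}.

\section{Estimates in the narrow region}\label{s2}

Time plays no role in this section and the next. The data $v$ and $\varphi$ are smooth and complex valued, $u$ solves \eqref{ell}, and $k_0\le k_j\le\infty$. Integrals over cells with $k_j=\infty$ are omitted. We write $\|\cdot\|_l$ for the norm of $H^l(\Gamma)$, and $B'_r$ for the ball of radius $r$ in $\bR^{n-1}$ centered at $0$.

\subsection{Flattening of two membranes}

\begin{lemma}\label{chart}
There is $R>0$, depending only on $n$ and $r_0$, with the following property. Given $x_0\in\Gamma$, choose Cartesian coordinates with origin $x_0$ and $e_n=-\nu(x_0)$. There are functions $f_-<f_+$ on $B'_{4R}$, with $f_-(0)=0$, with slopes at most $1/10$, and with derivatives of each order bounded in terms of (A1), such that over $B'_{4R}$:
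\begin{enumerate}
\item the layer $f_--R<x_n<f_-$ lies in a cell, and the layer $f_-<x_n<f_+$ lies in $\widetilde\Omega$;
\item either the layer $f_+<x_n<f_++R$ lies in another cell, or it lies in $\widetilde\Omega$ and $f_+=f_-+R$.
\end{enumerate}
Moreover, $h=f_+-f_-$ satisfies
\begin{equation}\label{gla}
|D^2h|+\frac{|\nabla h|^2}{h}\le C_0K+Ch\quad\text{in }B'_{3R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\partial D_i$ and $\tilde x\in\partial D_j$, with $i\ne j$ and $|x-\tilde x|<r_0$. The interior balls at these points are disjoint, so $r_0|\nu(x)-\nu(\tilde x)|\ge2r_0-|x-\tilde x|$. Hence
$$|\nu(x)+\nu(\tilde x)|^2\le4|x-\tilde x|/r_0.$$
If $R/r_0$ is small, the normals of distinct cells in $B_{100R}(x_0)$ are therefore almost opposite. Consequently at most two cells meet this ball. By (A1), in this ball the first is the subgraph of a function $f_-$ of small slope, and the second, if present, is a supergraph of small slope. If the second cell meets $B_{10R}(x_0)$, we let $f_+$ describe its boundary. Otherwise we put $f_+=f_-+R$. This gives (1) and (2).

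It suffices to prove \eqref{gla} when there are two cells. Fix $y\in B'_{3R}$ and evaluate $h$ and its derivatives at $y$. Since $h>0$ in $B'_{4R}$, Taylor's formula gives
$$0\le h-\tau|\nabla h|+\tfrac12\tau^2|D^2h|+C_0\tau^3\quad\text{for }0<\tau\le R.$$
Put $\rho=|D^2h|+h^{1/3}$ and $\tau=c\sqrt{h/\rho}\le ch^{1/3}$, with $c$ so small that $\tau\le R$. We obtain
\begin{equation}\label{gla2}
|\nabla h|^2\le C_0h\,(|D^2h|+h^{1/3}).
\end{equation}
In particular $|\nabla h|\le C_0\sqrt h$.

Let $D_i$ be the lower cell and $D_j$ the upper one. Set $a_\pm=\sqrt{1+|\nabla f_\pm|^2}$ and $T_p^\pm=(e_p,\partial_pf_\pm)$. Differentiating $d_i(y,f_-(y))=d_j(y,f_+(y))=0$ twice gives
$$\partial_{pq}h=a_+D^2d_j(y,f_+)[T_p^+,T_q^+]+a_-D^2d_i(y,f_-)[T_p^-,T_q^-].$$
The two points are at distance $h$, and the two slopes differ by at most $C_0\sqrt h$. By (A2), $|D^2h|\le C_0(K+\sqrt h)$ if $h\le\delta_0$. If $h>\delta_0$, then $|D^2h|\le C_0\le Ch$. Since $\sqrt h+h^{1/3}\le2K+Ch$, these bounds and \eqref{gla2} give \eqref{gla}.
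\end{proof}

Fix an $R/6$-net on each $\partial D_j$, with at most $C_0$ points in total, and apply Lemma \ref{chart} at each of these points. In each of the resulting charts we use the variables $y=x'\in B'_{4R}$ and $s\in(-R,1+R)$, where
$$x_n=\Phi(y,s)=\begin{cases}f_-(y)+s,&s\le0,\\ f_-(y)+s\,h(y),&0\le s\le1,\\ f_+(y)+s-1,&s\ge1.\end{cases}$$
We call $\{0<s<1\}$ the gap and the other two parts the outer layers. The graphs of $f_-$ over $B'_R$ cover $\Gamma$. The sets $\{|y|<R,\ -R/2<s<1+R/2\}$ cover the $R/6$-neighborhood of $\Gamma$.

Put $H=\partial_s\Phi$ and $b=\nabla_y\Phi$. Thus $H=h$ in the gap and $H=1$ in the outer layers, and all $y$-derivatives of $H$ and $b$ are bounded. We have $\partial_{y_i}=\partial_{x_i}+b_i\partial_{x_n}$ and $\partial_s=H\partial_{x_n}$. Let $V=(V',V_n)$ be the gradient $\nabla_xu$, regarded as a function of $(y,s)$. Then
\begin{equation}\label{grad}
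\nabla_yu=V'+bV_n,\qquad \partial_su=HV_n.
\end{equation}
Since $\partial_sb=\nabla_yH$, the Laplace equation becomes, in each layer,
\begin{equation}\label{div}
\dv_yF+\partial_sP=0,\qquad F=\sigma HV',\quad P=\sigma(V_n-b\cdot V').
\end{equation}
Let $v_\pm$ and $J_\pm$ be the values of $v$ and $J$ on the graphs of $f_\pm$, as functions of $y$. The transmission conditions say that $P$ is continuous in $s$, and that
\begin{equation}\label{jump}
\begin{aligned}
P(y,0)&=-a_-J_-,&\qquad u(y,0^+)-u(y,0^-)&=v_-,\\
P(y,1)&=a_+J_+,&\qquad u(y,1^-)-u(y,1^+)&=v_+.
\end{aligned}
\end{equation}
If the graph of $f_+$ is not a membrane, there is no jump at $s=1$, and all terms with the subscript $+$ are omitted below.

From now on $\partial^\alpha$ denotes a derivative in $y$ only, and
$$|V|_l^2=\sum_{|\alpha|\le l}|\partial^\alpha V|^2,\qquad |V|_{-1}=0.$$
The Hessian of $u$ is symmetric and trace free. Hence
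\begin{equation}\label{normal}
(1+|b|^2)\,\partial_{x_n}V_n=b\cdot\nabla_yV_n-\dv_yV',\qquad \partial_{x_n}V'=\nabla_yV_n-b\,\partial_{x_n}V_n.
\end{equation}
Multiplying by $H$ and differentiating in $y$, we find
\begin{equation}\label{ode}
|\partial_sV|_{l-1}\le C_0\big(H|V|_l+|V|_{l-1}\big)\qquad(l\ge1).
\end{equation}

For $l\ge1$, choose cutoff functions $0\le\zeta_l\le1$, each a product of a function of $y$ and a function of $s$, with compact support in $B'_{3R}\times(-R,1+R)$. We require that $\zeta_l=1$ for $|y|\le R$, $-R/2\le s\le1+R/2$, and that $\zeta_l=1$ on $\supp\zeta_{l+1}$. In particular, $\zeta_l$ does not depend on $s$ for $0\le s\le1$. Define
$$E_0=\int_{\Omega\setminus\Gamma}\sigma|\nabla u|^2\,dx,\qquad E_l=\sum_{\rm charts}\iint\zeta_l^2\,\sigma H|V|_l^2\,dy\,ds\quad(l\ge1).$$
Since $dx=H\,dy\,ds$, in each chart we have
\begin{equation}\label{nest}
\iint_{\supp\zeta_l}\sigma H|V|_{l-1}^2\,dy\,ds\le E_{l-1}\qquad(l\ge1).
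\end{equation}

\subsection{Estimates without the degenerate weight}

\begin{lemma}\label{unw}
Let $1\le l\le m$ and $0<\delta\le1$. In each chart,
\begin{align}
\iint_{\{0<s<1\}}\zeta_l^2|V|_{l-1}^2\,dy\,ds&\le C_0\|v\|_l^2+C\big(\delta E_l+\delta^{-1}E_{l-1}+\|J\|_{l-1}^2\big),\label{u1}\\
\sup_s\int_{B'_R}|V|_{l-1}^2(y,s)\,dy&\le C\big(\|v\|_l^2+E_l+E_{l-1}+\|J\|_{l-1}^2\big),\label{u2}
\end{align}
where the supremum is over $-R/2<s<1+R/2$, $s\ne0,1$. If $k_j\le1/k_0$ for all $j$, then also
\begin{equation}\label{u3}
\|J\|_{l-1}^2\le C\big(\delta E_l+\delta^{-1}E_{l-1}\big).
\end{equation}
The constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
In an outer layer, $H=1$ and $\sigma\ge k_0$. By \eqref{ode},
$$\big|\partial_s(\zeta_l^2|V|_{l-1}^2)\big|\le C_0\big(\zeta_l^2|V|_l|V|_{l-1}+\zeta_l|V|_{l-1}^2\big).$$
We integrate from the end of the layer where $\zeta_l$ vanishes, and use Young's inequality and \eqref{nest}. For every $s$ in an outer layer, including $s=0^-$, this gives
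\begin{equation}\label{trace}
\int\zeta_l^2|V|_{l-1}^2(y,s)\,dy\le C\big(\delta E_l+\delta^{-1}E_{l-1}\big).
\end{equation}
(In a perfect conductor the left side is zero.) If $k_j\le1/k_0$, then $|J_-|_{l-1}\le C|V|_{l-1}(y,0^-)$ by \eqref{jump}. Summing \eqref{trace} over the charts proves \eqref{u3}.

The linear map $V\mapsto(V'+bV_n,\,V_n-b\cdot V')$ is the identity plus a skew-symmetric map, so its inverse is a smooth function of $b$. At $s=0^+$, this map sends $V$ to $(\nabla_yu(y,0^-)+\nabla v_-,\,-a_-J_-)$. Therefore
$$|V|_{l-1}(y,0^+)\le C_0T(y),\qquad T(y):=|V|_{l-1}(y,0^-)+|v_-|_l+|J_-|_{l-1}.$$
For fixed $y$, Gronwall's inequality in $s$, applied to \eqref{ode}, now yields
\begin{equation}\label{across}
\sup_{0<s<1}|V|_{l-1}^2(y,s)\le C_0T(y)^2+C_0h(y)^2\int_0^1|V|_l^2(y,s)\,ds.
\end{equation}
Since $h^2\le C_0h$, estimate \eqref{u2} follows from \eqref{trace} and \eqref{across} with $\delta=1$.

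To prove \eqref{u1}, split the $y$-integral. Where $h(y)<\delta$, use \eqref{across}, the inequality $h^2\le\delta h$, and \eqref{trace}. Where $h(y)\ge\delta$, use $|V|_{l-1}^2\le\delta^{-1}h|V|_{l-1}^2$ and \eqref{nest}.
\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}\label{pt}
We have
$$\|\nabla u\|_{C^\ell}^2\le C\Big(\sum_{l=0}^{m-1}E_l+\|v\|_{m-1}^2+\|J\|_{m-2}^2+\|\varphi\|_{C^{\ell+2}(\partial\Omega)}^2\Big).$$
\end{lemma}

\begin{proof}
Since $m-2>\ell+\frac{n-1}2$, estimate \eqref{u2} with $l=m-1$ and the Sobolev embedding in $y$ bound $|V|_\ell^2$ by the right-hand side, for $|y|<R$ and $-R/2<s<1+R/2$.

The identities \eqref{normal} hold for the gradient of any harmonic function. Together with $\partial_{x_i}=\partial_{y_i}-b_i\partial_{x_n}$, they express $D^{i+1}u$, for $i\ge1$, as a linear combination of first $y$-derivatives of $D^iu$, with coefficients that are smooth functions of $b$. Differentiating in $y$ gives $|D^{i+1}u|_j\le C_0|D^iu|_{j+1}$. By iteration, $|D^{i+1}u|\le C_0|V|_i$ for $i\le\ell$. This proves the estimate within distance $R/6$ of $\Gamma$.

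Elsewhere, it follows from the interior estimates for harmonic functions and the Schauder estimates at $\partial\Omega$. Near $\partial\Omega$, the $L^2$ norm of $u$ is controlled by $E_0$ and $\varphi$ through the Poincar\'e inequality.
\end{proof}

\section{A G{\aa}rding inequality independent of the gaps}\label{s3}

For functions $p,q$ on $\Gamma$, put $B_0(p,q)=\int_\Gamma p\bar q$ and
$$B_l(p,q)=\sum_{\rm charts}\ \sum_\pm\ \sum_{1\le|\alpha|\le l}\int\zeta_l(y,0)^2\,a_\pm\,\partial^\alpha p_\pm\,\partial^\alpha\bar q_\pm\,dy\qquad(l\ge1).$$
These forms are Hermitian and nonnegative. The quantity $B_0(p,p)+B_l(p,p)$ is comparable to $\|p\|_l^2$, with constants $C_0$. We abbreviate $\|\varphi\|=\|\varphi\|_{H^{1/2}(\partial\Omega)}$.

\begin{lemma}\label{level}
We have $|B_0(J,v)-E_0|\le\frac14E_0+C_0\|\varphi\|^2$. For $1\le l\le m$,
\begin{equation}\label{lev}
|B_l(J,v)-E_l|\le\tfrac14E_l+C_0K\|v\|_l^2+C\Big(\|v\|_{l-1}^2+\|J\|_{l-1}^2+\sum_{i<l}E_i\Big).
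\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\varphi$ be an $H^1$ extension of $\varphi$, supported within distance $r_0/2$ of $\partial\Omega$, with norm at most $C_0\|\varphi\|$. Testing \eqref{ell} with the conjugate of $u-\tilde\varphi$ gives
$$E_0=B_0(J,v)+\int_{\widetilde\Omega}\nabla u\cdot\nabla\overline{\tilde\varphi}.$$
This proves the first assertion. For the second, fix a chart and $1\le|\alpha|\le l$, and write $\zeta=\zeta_l$.

\medskip
\noindent{\bf Step 1. The energy identity.}
Apply $\partial^\alpha$ to \eqref{div}, multiply by $\zeta^2\partial^\alpha\bar u$, and integrate over each layer. By \eqref{jump},
\begin{equation}\label{id}
\begin{aligned}
\sum_\pm\int\zeta^2\,\partial^\alpha(a_\pm J_\pm)\,\partial^\alpha\bar v_\pm\,dy
={}&\iint\zeta^2\big(\partial^\alpha F\cdot\partial^\alpha\nabla_y\bar u+\partial^\alpha P\,\partial^\alpha\partial_s\bar u\big)\\
&+2\iint\zeta\,\partial^\alpha\bar u\,\big(\partial^\alpha F\cdot\nabla_y\zeta+\partial^\alpha P\,\partial_s\zeta\big).
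\end{aligned}
\end{equation}
If an outer layer lies in a perfect conductor, then $\partial^\alpha u=0$ in it, and \eqref{id} holds with that layer omitted. The left side of \eqref{id} differs from the corresponding term of $B_l(J,v)$ by at most
\begin{equation}\label{bd}
C_0\|J\|_{l-1}\|v\|_l\le K\|v\|_l^2+C\|J\|_{l-1}^2.
\end{equation}

By \eqref{grad}, the first integrand on the right of \eqref{id} equals
$$\zeta^2\sigma\Big[\partial^\alpha(HV')\cdot\partial^\alpha(\bar V'+b\bar V_n)+\partial^\alpha(V_n-b\cdot V')\,\partial^\alpha(H\bar V_n)\Big].$$
Expand it by the Leibniz rule. Among the terms in which no derivative falls on $H$ or $b$, the two that contain $b$ cancel. Their total is therefore exactly $\zeta^2\sigma H|\partial^\alpha V|^2$. Every other term, or its conjugate, has the form
\begin{equation}\label{term}
\zeta^2\sigma\,c\ \partial^\beta H\ \partial^{\beta'}V_i\ \partial^{\beta''}\bar V_j,\qquad |\beta|+|\beta'|\le l,\quad |\beta''|\le l.
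\end{equation}
Here $c$ and its $y$-derivatives are bounded, and $|\beta''|\le l-1$ if $\beta=0$. We also note that $|\partial^\alpha u|\le C_0|V|_{l-1}$, by \eqref{grad}.

\medskip
\noindent{\bf Step 2. The outer layers.}
Here $H=1$. The terms \eqref{term} and the last integrand in \eqref{id} are bounded by $C_0\sigma\zeta|V|_l|V|_{l-1}$. By \eqref{nest}, their integrals are at most $\tau E_l+C_0\tau^{-1}E_{l-1}$ for any $\tau\in(0,1)$.

\medskip
\noindent{\bf Step 3. The gap.}
Here $\sigma=1$, $H=h$, and $\partial_s\zeta=0$. If $|\beta|\le1$, the term \eqref{term} is bounded by
$$C_0\zeta^2(h+|\nabla h|)\,|V|_l|V|_{l-1}.$$
If $|\beta|\ge2$, then $|\beta'|\le l-2$. When $|\beta''|\le l-1$, the term is bounded by $C_0\zeta^2|V|_{l-2}|V|_{l-1}$. When $|\beta''|=l$, we integrate by parts once in $y$ to remove a derivative from the last factor. The product of two derivatives of $V$ of order $l-1$ can then arise only if $|\beta|=2$ and the derivative falls on $\partial^{\beta'}V_i$. So the new integrand is bounded by
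$$C_0\zeta^2|D^2h|\,|V|_{l-1}^2+C_0\zeta\,|V|_{l-2}|V|_{l-1}.$$
Finally, the last integrand in \eqref{id} is bounded by
$$C_0\zeta\,|V|_{l-1}\big(h|V|_l+|\nabla h|\,|V|_{l-1}+|V|_{l-2}\big).$$

Let $\chi$ be the characteristic function of $\supp\zeta$. By Young's inequality, the sum of all these bounds is at most
$$\tau\zeta^2h|V|_l^2+\frac{C_0}{\tau}\Big(K+|D^2h|+\frac{|\nabla h|^2}h\Big)\zeta^2|V|_{l-1}^2+\frac C\tau\,\chi\,\big(h|V|_{l-1}^2+|V|_{l-2}^2\big).$$
By \eqref{gla}, the factor in large parentheses is at most $C_0K+Ch$. The part $Ch$ can be included in the last term.

\medskip
\noindent{\bf Step 4. Conclusion.}
Sum over $1\le|\alpha|\le l$ and over the charts. The main terms add up to $E_l$, except for the contribution of $\alpha=0$ to $E_l$, which is at most $C_0E_0$. We fix $\tau$ small, depending only on the number of terms. Using \eqref{bd} and \eqref{nest}, we get
\begin{align*}
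|B_l(J,v)-E_l|\le{}&\tfrac18E_l+C_0K\|v\|_l^2+C\big(\|J\|_{l-1}^2+E_0+E_{l-1}\big)\\
&+\sum_{\rm charts}\iint_{\{0<s<1\}}\big(C_0K\zeta_l^2|V|_{l-1}^2+C\zeta_{l-1}^2|V|_{l-2}^2\big),
\end{align*}
where the last term is absent if $l=1$. To the first term under the integral we apply \eqref{u1}, with $\delta$ so small that the total coefficient of $E_l$ is at most $\frac14$. To the second we apply \eqref{u1} with $l-1$ in place of $l$ and $\delta=1$. This gives \eqref{lev}.
\end{proof}

\begin{prop}\label{garding}
There is $\theta\in(0,1)$, with $\theta^{-1}\le C$, such that for $0\le i\le m$ the quantities
$$\langle p,q\rangle_i=\sum_{l=0}^i\theta^lB_l(p,q),\qquad \cE_i=\sum_{l=0}^i\theta^lE_l$$
satisfy
\begin{equation}\label{G}
\big|\langle J,v\rangle_i-\cE_i\big|\le\tfrac12\cE_i+C_0K\langle v,v\rangle_i+C\big(\|J\|_{i-1}^2+\|\varphi\|^2\big).
\end{equation}
The term $\|J\|_{i-1}^2$ is absent if $i=0$. If $k_j\le1/k_0$ for all $j$, it is absent for every $i$, and
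\begin{equation}\label{ellest}
\|\nabla u\|_{C^\ell}\le C\big(\|v\|_m+\|\varphi\|_{C^{\ell+2}(\partial\Omega)}\big).
\end{equation}
\end{prop}

\begin{proof}
For $l\le i$ we have $\theta^l\|v\|_l^2\le C_0\langle v,v\rangle_i$, with $C_0$ independent of $\theta$. Multiply \eqref{lev} by $\theta^l$, sum, and add the estimate for $l=0$. The terms $C\|v\|_{l-1}^2$ contribute at most $C\theta\langle v,v\rangle_i$, and the energies of lower order contribute at most $C\theta\cE_i$. Choosing $C\theta\le\min\{K,\frac18\}$ gives \eqref{G}.

If $k_j\le1/k_0$, we first use \eqref{u3} to bound the term $C\|J\|_{l-1}^2$ in \eqref{lev} by $\frac18E_l+CE_{l-1}$, and then argue in the same way.

In this case \eqref{u3} also gives $\|J\|_{m-2}^2\le C\cE_{m-1}$. One integration by parts in each $B_l$ with $l\ge1$ gives
$$|\langle J,v\rangle_{m-1}|\le C\|J\|_{m-2}\|v\|_m\le C\cE_{m-1}^{1/2}\|v\|_m.$$
By \eqref{G}, $\cE_{m-1}\le C(\|v\|_m^2+\|\varphi\|^2)$. Lemma \ref{pt} now yields \eqref{ellest}.
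\end{proof}

The norm $\langle p,p\rangle_i^{1/2}$ is equivalent to $\|p\|_i$, with constants $C$.

\section{Proofs of Theorems \ref{main}--\ref{static}}\label{s4}

\subsection{Passive membranes}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0$ be the constant in \eqref{G}. Put $\mu=C_0K-1/\gamma$ and $\kappa=(\mu+K)_+$. We prove the estimates with the factor $e^{\kappa t}$, which is of the stated form. We use the elementary bounds
\begin{equation}\label{duh}
e^{2\mu t}\le e^{2\kappa t},\qquad \int_0^te^{2\mu(t-\tau)}e^{2\kappa\tau}\,d\tau\le\frac{e^{2\kappa t}}{2K}.
\end{equation}
By \eqref{lin} and \eqref{G}, for $0\le i\le m$,
\begin{equation}\label{en}
\frac d{dt}\langle v,v\rangle_i\le2\mu\langle v,v\rangle_i+C\big(\|J\|_{i-1}^2+\|\varphi\|^2\big).
\end{equation}

(i) The term $\|J\|_{i-1}^2$ is absent. Gronwall's inequality and \eqref{duh} give
$$\|v(t)\|_m\le Ce^{\kappa t}\Big(\|v(0)\|_m+\sup_{[0,t]}\|\varphi\|\Big).$$
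The assertion follows from \eqref{ellest}.

(ii) Every time derivative of $u$ solves the same problem, with the corresponding derivative of $\varphi$, and vanishes for $t\le0$. Let $A(t)=\|\varphi\|_{C^{m+1}(\partial\Omega\times[0,t])}$. We claim that
\begin{equation}\label{ind}
\|\partial_t^jv(t)\|_i\le Ce^{\kappa t}A(t)\quad\text{whenever }i+j\le m.
\end{equation}
We argue by induction on $i$, applying \eqref{en} to $\partial_t^ju$. For $i=0$ there is no term involving $J$. For $i\ge1$, equation \eqref{lin} and the induction hypothesis give
$$\|\partial_t^jJ\|_{i-1}\le\|\partial_t^{j+1}v\|_{i-1}+\gamma^{-1}\|\partial_t^jv\|_{i-1}\le Ce^{\kappa t}A(t).$$
In both cases \eqref{ind} follows from Gronwall's inequality and \eqref{duh}.

In particular, $\|v\|_{m-1}+\|J\|_{m-1}\le Ce^{\kappa t}A(t)$. By \eqref{G}, the same bound holds for $\cE_{m-1}^{1/2}$. Lemma \ref{pt} completes the proof.
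\end{proof}

\subsection{Active membranes}

\begin{proof}[Proof of Theorem \ref{active}]
Put $X_i=e+\langle v,v\rangle_i+\|w\|_i^2$. By \eqref{nonlin} and Proposition \ref{garding},
\begin{equation}\label{X}
X_i'\le CX_i-2\langle I(v,w),v\rangle_i+2\|S(v,w)\|_i\|w\|_i.
\end{equation}
The Sobolev, Gagliardo--Nirenberg, and Moser inequalities used below (see \cite[Chapter 13]{Tay}) hold on $\Gamma$ with uniform constants, by (A1).

If $|v|+|w|\le M$, Moser's inequality gives $\|I(v,w)\|_m+\|S(v,w)\|_m\le C_MX_m^{1/2}$. Hence $X_m'\le C_MX_m$, and (i) follows from \eqref{ellest}.

Since $|v|+|w|\le CX_m^{1/2}$, the same computation gives $X_m'\le\Theta(X_m)$, with an increasing function $\Theta$ that does not depend on the gaps. This proves (ii).

For (iii), the lower bound on $I_1'$ gives $I_1(v)v\ge-C(1+v^2)$ and, in each chart,
$$\partial^\alpha(I_1(v))\,\partial^\alpha v\ge\begin{cases}-C|\partial^\alpha v|^2,&|\alpha|=1,\\ -C|\partial^\alpha v|^2-C(1+v^2)|\nabla v|^2|\partial^\alpha v|,&|\alpha|=2.\end{cases}$$
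Since $I_2$ and $S$ are Lipschitz, \eqref{X} yields $X_1'\le CX_1$. Since their second derivatives are bounded, it also yields
$$X_2'\le CX_2+C\big(1+\|v\|_{L^\infty}^2\big)\|\nabla(v,w)\|_{L^4}^2\,X_2^{1/2}.$$
The dimension of $\Gamma$ is at most two. The Gagliardo--Nirenberg inequality and the Brezis--Gallouet inequality \cite{BG} therefore give
$$\|\nabla(v,w)\|_{L^4}^2\le C(X_1X_2)^{1/2},\qquad \|v\|_{L^\infty}^2\le CX_1\log X_2.$$
Thus $X_2'\le CX_1^{3/2}X_2\log X_2$. It follows that $X_2$, and hence $|v|+|w|$, is bounded on bounded time intervals, independently of the gaps. By the proof of (i), so is $X_m$, and the solution is global.
\end{proof}

\subsection{Static and time-harmonic fields}

\begin{proof}[Proof of Theorem \ref{static}]
Here $\langle J,v\rangle_i=-Y\langle v,v\rangle_i$. Since $\operatorname{Re}Y\ge0$,
$$\big|\langle J,v\rangle_i-\cE_i\big|\ge2^{-1/2}\big(|Y|\langle v,v\rangle_i+\cE_i\big).$$
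Suppose that $|Y|\ge2C_0K$, with $C_0$ as in \eqref{G}. Because $2^{-1/2}>\frac12$, we can absorb the first two terms on the right of \eqref{G}, and obtain
$$\cE_i+|Y|\,\|v\|_i^2\le C\big(|Y|^2\|v\|_{i-1}^2+\|\varphi\|^2\big).$$
The first term on the right is absent for $i=0$. By induction, the left side is at most $C(1+|Y|)^i\|\varphi\|^2$. Consequently $\cE_{m-1}$, $\|v\|_{m-1}^2$, and $\|J\|_{m-2}^2=|Y|^2\|v\|_{m-2}^2$ are all at most $C(1+|Y|)^m\|\varphi\|^2$, and Lemma \ref{pt} applies.

If $k_j\le1/k_0$, the first term on the right is absent for every $i$. Then $\|v\|_m\le C\|\varphi\|$, and we conclude by \eqref{ellest}.
\end{proof}

\section{Proof of the lower bounds}\label{s5}

\subsection{The field at a contact}

Let $x^-\in\partial D_i$ and $x^+\in\partial D_j$, $i\ne j$, be joined by a segment of length $\varepsilon<R$ that is normal to both membranes. In the chart of Lemma \ref{chart} at $x^-$ we have $\nabla f_\pm(0)=0$ and $h(0)=\varepsilon$. Put $Q=D^2h(0)$ and
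$$\xi=\tfrac12\big(\nabla_{x'}u|_+(x^+)+\nabla_{x'}u|_+(x^-)\big),\qquad \eta=\tfrac12\big(\nabla_{x'}u|_-(x^+)+\nabla_{x'}u|_-(x^-)\big).$$

\begin{prop}\label{contact}
If $u$ solves \eqref{ell}--\eqref{lin}, then
$$\big|(\partial_t+\gamma^{-1})(\xi-\eta)-\tfrac12Q\xi\big|\le C_0\,\varepsilon\,\|\nabla u(t)\|_{C^2}.$$
\end{prop}

\begin{proof}
Let $W(y)=\int_0^1V'(y,s)\,ds$. Integrating \eqref{div} across the gap and using \eqref{jump}, we get the exact identity
$$a_+J_++a_-J_-=-\dv_y(hW).$$
At $y=0$ we have $a_\pm=1$, $\nabla a_\pm=0$, and $\nabla h=0$. Taking the gradient there gives
$$\nabla(J_++J_-)(0)=-QW(0)-\varepsilon\,\nabla\dv W(0).$$
Moreover, $|W(0)-\xi|\le C_0\varepsilon\|\nabla u\|_{C^1}$ and $|\nabla\dv W(0)|\le C_0\|\nabla u\|_{C^2}$. Finally, $\nabla(v_++v_-)(0)=2(\xi-\eta)$. It remains to add the equations \eqref{lin} on the two membranes and take the gradient at $y=0$.
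\end{proof}

By Theorem \ref{main}, the right-hand side is $O(\varepsilon)$ on bounded time intervals, which is \eqref{law}.

\subsection{Proof of Theorem \ref{lower}}

For the two unit balls, $Q$ is twice the identity matrix, and $\partial_\nu x_1=-x_1$ on $\Gamma$. The latter relation was used in \cite{DYZ} to produce exact solutions and subsolutions of the static problem, and we use it in the same way. Let $z=\xi_1-\eta_1$ be the first component of $\xi-\eta$. Proposition \ref{contact} gives
\begin{equation}\label{z}
|z'-\lambda_*z-\eta_1|\le C\varepsilon\|\nabla u(t)\|_{C^2}.
\end{equation}

\begin{proof}[Proof of (i)]
The function $u_*$ equal to $e^{\lambda_*t}x_1$ in $\widetilde\Omega$ and to $0$ in $D$ solves \eqref{ell}--\eqref{lin}, with boundary value $e^{\lambda_*t}x_1$. The difference $u-u_*$ starts from rest. Its boundary value $(\psi(t)-e^{\lambda_*t})x_1$ is smooth and vanishes for $t\le0$. By Theorem \ref{main}(ii), $\|\nabla u(t)\|_{C^2}\le Ce^{\beta t}$ for some $\beta>\lambda_*$ independent of $\varepsilon$.

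Here $\eta=0$ and $z(0)=1$. Integrating \eqref{z} gives $|\xi_1(t)-e^{\lambda_*t}|\le C\varepsilon e^{\beta t}$. Since $|\partial_1u(0,t)-\xi_1(t)|\le C\varepsilon\|\nabla u(t)\|_{C^1}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Here $\lambda_*\ge0$. We write $\hat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$ for the Laplace transform.

\medskip
\noindent{\bf Step 1. A lower bound in the cells.}
Fix $\varepsilon$, and let $\lambda_*<\lambda\le\lambda_*+1/k$. Since $\Lambda\ge0$, every derivative of $u$ grows at most linearly in $t$ for this fixed $\varepsilon$. Thus $U=\lambda\hat u(\lambda)$ is smooth in each phase. It solves the static problem with boundary value $x_1$ and admittance
$$Y=\lambda+1/\gamma\in(1,1+1/k].$$
By uniqueness, $U$ is odd in $x_1$.

Let $\Omega^+=\Omega\cap\{x_1>0\}$, let $[\,\cdot\,]$ denote the jump across $\Gamma$, and put
$$\mathfrak a(p,\phi)=\int_{\Omega^+\setminus\Gamma}\sigma\nabla p\cdot\nabla\phi+Y\int_{\Gamma\cap\Omega^+}[p][\phi].$$
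Define $\underline U=x_1$ in $\widetilde\Omega$ and $\underline U=x_1/(k+1)$ in $D$. Let $\phi\ge0$ be piecewise $H^1$ and vanish on $\partial\Omega^+$. Then $\mathfrak a(U,\phi)=0$, while
$$\mathfrak a(\underline U,\phi)=\int_{\Gamma\cap\Omega^+}x_1\Big\{\Big(\frac{kY}{k+1}-1\Big)\phi|_+-\frac{k(Y-1)}{k+1}\,\phi|_-\Big\}\le0.$$
Take $\phi=\max\{\underline U-U,0\}$. Since $[\underline U-U][\phi]\ge[\phi]^2$, we get $\mathfrak a(\phi,\phi)\le0$, and so $\phi=0$. Thus $U\ge x_1/(k+1)$ in $D\cap\Omega^+$, with equality on $\{x_1=0\}$. The direction $e_1$ is tangent to $\Gamma$ at $x^\pm$. Differentiating along $\Gamma$ at these points, we obtain
\begin{equation}\label{eta}
\hat\eta_1(\lambda)\ge\frac1{(k+1)\lambda}\quad\text{for }\lambda_*<\lambda\le\lambda_*+1/k.
\end{equation}

\medskip
\noindent{\bf Step 2. The limit $\varepsilon\to0$.}
By Theorem \ref{main}(i), $\cN$ is locally bounded, and the right side of \eqref{z} tends to zero with $\varepsilon$, locally uniformly in $t$. Suppose that the assertion is false. Then $\hat\cN(\lambda)$ is finite for $\lambda>\lambda_*$, and
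\begin{equation}\label{small}
\lambda(\lambda-\lambda_*)\,\hat\cN(\lambda)\to0\quad\text{as }\lambda\downarrow\lambda_*.
\end{equation}
Indeed, this follows from $\cN(t)=o(e^{\lambda_*t})$ if $\lambda_*>0$, and from $\cN(t)=o(t)$ if $\lambda_*=0$.

We have $|\eta_1|\le\cN$ and $|z|\le2\cN$. Along a sequence $\varepsilon\to0$, the functions $\eta_1$ converge weakly-$*$ on bounded intervals to some $\eta_*$. By the bound $|\eta_1|\le\cN$, their Laplace transforms converge for $\lambda>\lambda_*$, so $\eta_*$ also satisfies \eqref{eta}. Since $z(0)=0$, inequality \eqref{z} shows that $z$ converges pointwise to
$$z_*(t)=\int_0^te^{\lambda_*(t-\tau)}\eta_*(\tau)\,d\tau,$$
and $|z_*|\le2\cN$. Therefore
$$2\hat\cN(\lambda)\ge\hat z_*(\lambda)=\frac{\hat\eta_*(\lambda)}{\lambda-\lambda_*}\ge\frac1{(k+1)\lambda(\lambda-\lambda_*)}\quad\text{for }\lambda_*<\lambda\le\lambda_*+1/k.$$
This contradicts \eqref{small} and completes the proof.
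\end{proof}

\end{document}
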